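\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{alg}{Algorithm}[section]
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof}\ \ }
\def\qed{~~\vrule height8pt width4pt depth0pt\medskip}
\def\pr{{\bf P}}
\def\ex{{\bf E}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\Ot{\tilde O}
\def\Ent{{\rm Ent}}
\def\MI{{\rm MI}}
\def\cG{{\cal G}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cH{{\cal H}}
\def\cP{{\cal P}}

\begin{document}
\title{Induced forests in most regular graphs\\ with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local algorithms find an induced forest, and even an independent set, on about
$n(\log r)/r$ vertices in every $r$-regular graph with large girth and $n$
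vertices. In a random $r$-regular graph the optimum is twice as large, and it is
not known whether girth alone guarantees any constant-factor gain. We bound the
number of graphs that can fall in this gap. For large $r$ and every
$x\in[0,1]$, fewer than $n^{xrn/2}$ labelled $r$-regular graphs of girth at
least five fail to have an independent set of size $(1+x-o(1))n(\log r)/r$. The
case $x=0$ is Shearer's bound, and the bound for random regular graphs is
recovered as $x$ tends to $1$. The function $1+x$ cannot be improved at any
intermediate point unless Shearer's constant can be improved for all regular
graphs of girth at least five.
\end{abstract}

\section{Introduction}

A set of vertices that spans no cycle in a graph $G$ is called an
\textit{induced forest}, and its complement is a \textit{decycling set}. We
write $\tau(G)$ for the largest size of an induced forest and $\alpha(G)$ for
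the largest size of an independent set, so that $\tau(G)\ge\alpha(G)$. All
logarithms are natural.

Hoppen and Wormald~\cite{HW} obtained lower bounds on $\tau(G)$ for $r$-regular
graphs with large girth by analysing a randomised greedy algorithm, following
the treatment of independent sets by Lauer and Wormald~\cite{LW}. Their bounds
match those given by the greedy method of Bau, Wormald and Zhou~\cite{BWZ} for
random regular graphs. This work and its sequel~\cite{HW2} raise a general
question: how much of what is true for random regular graphs is true for every
regular graph with large girth?

For large $r$, the known answers are a factor of two apart. Shearer~\cite{Sh}
proved that $\alpha(G)\ge(1-o(1))n(\log r)/r$ for every triangle-free
$r$-regular graph on $n$ vertices. For a random $r$-regular graph, both
$\alpha(G)$ and $\tau(G)$ are $(2+o(1))n(\log r)/r$, by results of
Bollob\'as~\cite{B2}, Frieze and {\L}uczak~\cite{FL}, and Haxell, Pikhurko and
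Thomason~\cite{HPT}. Local algorithms cannot improve on Shearer's constant.
After a first separation by Gamarnik and Sudan~\cite{GS}, this was shown by
Rahman and Vir\'ag~\cite{RV} for independent sets and by Rahman~\cite{Ra} for
induced forests. A conjecture of Davies, Jenssen, Perkins and
Roberts~\cite{DJPR} would imply that the constant $2$ is valid for all
triangle-free graphs, but no constant larger than $1$ is known, whatever the
girth. See Morris~\cite{Mo} for the connection with Ramsey numbers.

We approach the gap by counting the graphs that can lie in it. Let $\cG(n,r)$ be
the set of $r$-regular graphs on $\{1,\ldots,n\}$ with girth at least five,
where $rn$ is even. For fixed $r$, these form a proportion of all $r$-regular
graphs that is bounded away from zero, and
$|\cG(n,r)|=n^{(1-o(1))rn/2}$~\cite{B1,W}. Our result is the following.

\begin{thm}\label{main}
Let $\eps>0$. Suppose that $r$ is sufficiently large in terms of $\eps$, and
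that $n$ is sufficiently large in terms of $\eps$ and $r$. Then, for every
$x\in[0,1]$, fewer than $n^{xrn/2}$ graphs $G\in\cG(n,r)$ satisfy
$$\alpha(G)<(1+x-\eps)\,\frac{\log r}{r}\,n.$$
The same is therefore true with $\tau(G)$ in place of $\alpha(G)$.
\end{thm}

Thus every family of at least $n^{xrn/2}$ graphs in $\cG(n,r)$, with $x>0$ fixed
and $r$ large, contains a graph that beats all local algorithms by a constant
factor. Nothing is assumed about how the family is generated, and it may be
extremely sparse in $\cG(n,r)$. For instance, fewer than about
$|\cG(n,r)|^{1/2}$ graphs miss the constant $3/2-\eps$. The theorem does not
close the gap for an individual graph, and it gives no new values for small $r$.

The theorem applies to every random model of such graphs. Divide $\cG(n,r)$ into
boundedly many classes by rounding $r\alpha(G)/(n\log r)$. The entropy of a
random graph is at most the entropy of its class plus the expected logarithm of
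the size of its class. Since the exponent in Theorem~\ref{main} is linear in
$x$, we obtain the next statement.

\begin{cor}
Let $\eps$, $r$ and $n$ be as in Theorem~\ref{main}. If a random element $G$ of
$\cG(n,r)$, with any distribution, has Shannon entropy at least
$x(rn/2)\log n$, then
$\ex\,\tau(G)\ge\ex\,\alpha(G)\ge(1+x-\eps)n(\log r)/r$.
\end{cor}

Near $x=1$, the theorem says that failure of the random bound is
superexponentially rare, whereas the usual concentration argument gives only a
probability $e^{-cn}$. This allows us to condition on very large girth. Linial
and Simkin~\cite{LS} showed that, for $c<1$ and $n$ even, there are
$(\Omega(n))^{rn/2}$ labelled $r$-regular graphs with girth at least
$c\log_{r-1}n$. Taking $x=1-\eps/2$, with $\eps/2$ in place of $\eps$, gives the
following.

\begin{cor}
Let $0<\eps,c<1$, let $r$ be sufficiently large in terms of $\eps$, and let $n$
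be large and even. All but a proportion $n^{-\eps rn/5}$ of the graphs in
$\cG(n,r)$ satisfy $\tau(G)\ge\alpha(G)\ge(2-\eps)n(\log r)/r$. The same holds
among the labelled $r$-regular graphs with girth at least $c\log_{r-1}n$.
\end{cor}

The function $1+x$ is the best one can prove without solving the original
problem. Suppose that, for arbitrarily large $r$, some $r$-regular graph of
girth at least five has independence ratio $(1+o(1))(\log r)/r$. Cover about
$(1-x)n$ vertices with disjoint copies of it, and place a typical $r$-regular
graph of girth at least five on the others. This produces $n^{(x-o(1))rn/2}$
graphs with $\alpha(G)\le(1+x+o(1))n(\log r)/r$. Hence an improvement of
Theorem~\ref{main} at any one $x\in(0,1)$ would improve Shearer's constant for
all regular graphs of girth at least five. The same argument applies to $\tau$.

The proof is organised as follows. In a large family, a substantial part of the
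edges must be hard to predict. We treat the predictable edges as a fixed graph,
and Section~\ref{s:alg} analyses a greedy algorithm that selects an independent
set $I$ in it. The remaining edges are revealed one at a time, and we try to
steer them away from $I$ while staying inside the family. Section~\ref{s:game}
formulates this as a game. The danger is that the steering discloses $I$, after
which the family could force edges into it. We prove a comparison lemma that
limits what is disclosed about a sparse random sample of $I$, and apply it twice
in Section~\ref{s:app} to win the game. Section~\ref{s:ent} shows how to share
the work between the two kinds of edges, and how to find an induced subgraph in
which almost every unpredictable edge stays unpredictable until it is revealed.
Section~\ref{s:final} assembles the proof.

Several ingredients are adapted from earlier work. The algorithm is a variant of
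the weighted process of Martinsson~\cite{Ma}, with weights capped as by
Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ}. The game is of
Waiter--Client (or Picker--Chooser) type~\cite{Be}. Comparing a planted
distribution with an unplanted one is a standard device; see Achlioptas and
Coja-Oghlan~\cite{AC}. The entropy argument uses the idea of pinning
from~\cite{Mon,CKPZ}. For the inequalities of Chernoff, Hoeffding, Harris and
Janson, and for the local lemma, we refer to~\cite{AS}.

\section{An algorithm}\label{s:alg}

In Sections~\ref{s:alg}--\ref{s:app}, we fix $0<\eps<1/10$, an integer $D$ that
is large in terms of $\eps$, and an integer $N$ that is large in terms of $D$.
Put
$$L=\log D,\qquad q=D^{-\eps},\qquad \eta=L^{-3}.$$
We write $\Ot(f)$ for a quantity bounded in absolute value by $L^Cf$, with $C$
an absolute constant. The notation $o(\cdot)$ refers to $N\to\infty$ with $D$
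fixed. We are given the following data.

\begin{enumerate}
\item[(A1)] A graph $H$, with girth at least five and maximum degree at most
$D$, on a linearly ordered set $V$ of $N$ vertices. The set $V$ is a union of at
most $D^3$ intervals, called \textit{layers}, and any two vertices in the same
layer are at distance at least three. The earlier and later neighbours of $v$
form the sets $N^-(v)$ and $N^+(v)$.
\item[(A2)] \textit{Weights} $a_v\in[L/(2D),\,2L/D]$ and numbers $\ell_v\ge0$
such that
$$b_v+\ell_v\le(1-\eps)L,\qquad\mbox{where } b_v=\sum_{u\in N^-(v)}a_u.$$
\end{enumerate}

Let $k=\sum_v a_v$, which is the size of the independent set we aim for. The
number $\ell_v$ is an allowance for edges that will be added later. Define the
\textit{ceiling} of $v$ to be $\bar a_v=a_ve^{b_v+2}$. By (A2),
\begin{equation}\label{ceil}
\bar a_v\,e^{\ell_v}=\Ot(q).
\end{equation}

\begin{alg}\label{alg}\rm
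Give each vertex $v$ the \textit{mass} $m(v)=a_v$, and start with
$I=\emptyset$. The vertices take turns in order. At the turn of $u$, do the
following.
\begin{enumerate}
\item[1.] Let $h_u=\sum_{v\in N^+(u)}m(v)$. Put $p_u=m(u)$ if $h_u\le L^2$.
Otherwise discard the mass of $u$ and put $p_u=0$.
\item[2.] With probability $p_u$, add $u$ to $I$ and set $m(v)=0$ for all
$v\in N^+(u)$.
\item[3.] If $u$ was not added, divide $m(v)$ by $1-p_u$ for all $v\in N^+(u)$.
Discard, that is, set to $0$, any mass that now exceeds its ceiling.
\end{enumerate}
Output: the set $I$, which is independent in $H$.
\end{alg}

Apart from discards, each mass is a martingale. More precisely, let
$\chi_u=\one_{u\notin I}/(1-p_u)$. This has conditional expectation $1$ given
the history before the turn of $u$, so the product of $\chi_u$ over any fixed
set of vertices has expectation $1$. Just before the turn of $u\le v$, we have
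\begin{equation}\label{mass}
m(v)\le a_v\,\Pi_u(v),\qquad\mbox{where }
\Pi_u(v)=\prod_{w\in N^-(v),\ w<u}\chi_w.
\end{equation}
The girth assumption is used only to ensure that certain of these products have
no common factors.

\begin{lemma}\label{marg}
For every $v$, we have $a_v-D^{-10}\le\pr(v\in I)\le a_v$.
\end{lemma}

\proof Write $\Pi=\Pi_v(v)$. The partial products of $\Pi$ increase unless they
drop to $0$. So $p_v=a_v\Pi$ unless $\Pi>e^{b_v+2}$ or $h_v>L^2$, in which case
$p_v=0$. As $\ex\,\Pi=1$, it suffices to show that these two events contribute
at most $D^{-10}$ to $\ex\,\Pi$.

All masses are $\Ot(q)$. Hence the first event implies that
$Y=\sum_{u\in N^-(v)}p_u$ exceeds $b_v+1$. With $t=q^{-1/2}$, we have
$e^{tp_u}\le1+(t+\Ot(1))a_u\Pi_u(u)$. Since $H$ has no triangles or $4$-cycles,
the sets $N^-(v)$ and $N^-(u)$, $u\in N^-(v)$, are pairwise disjoint. Expanding
the product gives $\ex[\Pi e^{tY}]\le\exp(tb_v+\Ot(1))$. So the first event
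contributes at most $\exp(-t+\Ot(1))$.

The products $\Pi$ and $\Pi_v(w)$, $w\in N^+(v)$, also have no common factors.
The same argument gives $\ex[\Pi e^{th_v}]\le\exp(2tL+\Ot(1))$, and the second
event contributes even less. \qed

Let $q^{1/4}\le\delta\le q^{1/24}$. The \textit{sample} $W$ is obtained by
keeping each vertex of $I$ independently with probability $\delta$, at the time
it is added. A \textit{run} is the whole history of the algorithm, including the
sample.

A run can be generated from independent variables attached to the vertices. What
happens at the turn of $u$ is determined by the variable at $u$ and by the turns
of earlier vertices within distance two, which lie in earlier layers. It
therefore depends only on the variables within distance $2D^3$ of $u$. By
Chebyshev's inequality, a sum over $u$ of bounded quantities determined by the
turns of $u$ and its neighbours is within $o(N)$ of its mean with probability
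$1-o(1)$. We call this fact \textit{locality}. In particular, with probability
$1-o(1)$,
\begin{equation}\label{size}
\Big(1-\frac1{2L}\Big)k\le|I|\le2k,\qquad
\sum_{v\in I}\ell_v\le\sum_v a_v\ell_v+o(N).
\end{equation}

Let $\nu$ be the law of a random subset of $V$ that contains each $v$
independently with probability $\delta a_v$. Such a set spans on average
$\mu_H=\delta^2\sum_v a_vb_v$ edges of $H$. The next lemma says that the law of
$W$ is essentially dominated by $e^{\mu_H}\nu$, and that this remains true after
rewarding overlap with a given set $J$. It is important that the error term is
much smaller than $\delta^2k$.

\begin{lemma}\label{sample}
There is a set $\cC$ of runs, of probability $1-o(1)$, such that for all
$S,J\subseteq V$ with $|J|\le2k$,
$$\ex\Big[\one_{\cC}\,\one_{W=S}\,
\exp\Big(\sum_{v\in(I\cap J)\setminus S}(\ell_v+3)\Big)\Big]
\le\nu(S)\exp\big(\mu_H+\Ot(\delta^3k)\big).$$
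\end{lemma}

\proof We may assume that $S$ is independent in $H$. Let
$j_u=|N^+(u)\cap S|$, and let $z_u$ be the total mass that will be discarded at
the turn of $u$ if $u$ is not added. Using the masses just before this turn,
define
$$\Phi_u=\prod_{v\in S,\ v\ge u}\frac{m(v)}{a_v}\cdot
\exp\Big(-\delta\sum_{v\ge u}\big(m(v)-a_v\big)\Big),$$
and let $\Phi'_u$ be the corresponding quantity, over $v>u$, just after the
turn. It equals $1$ at the start and at the end of the run, and is positive
throughout if $W=S$. Put $\nu_u=\delta a_u$ for $u\in S$ and
$\nu_u=1-\delta a_u$ otherwise, and let
$$f_u=\frac{\one_{u\in W\Leftrightarrow u\in S}}{\nu_u}\cdot
\frac{\Phi'_u}{\Phi_u}\cdot
\exp\big((\ell_u+3)\one_{u\in(I\cap J)\setminus S}\big),$$
with $f_u=0$ if $\Phi_u=0$. We have to bound $\ex[\one_\cC\prod_uf_u]$.

Condition on the history before the turn of $u$, and drop the subscript from
$a_u,p_u,h_u,j_u,z_u$. If $u\in S$, then $j=0$ and the conditional mean of $f_u$
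is at most $e^{\delta p+\delta h}$. If $u\notin S$, then either $u$ is not added
or it is added and not sampled, so the conditional mean is at most
$$\frac{e^{\delta(p-a)+\delta z}}{1-\delta a}
\Big[(1-p)^{1-j}e^{-\delta ph}
+\one_{j=0}\,p(1-\delta)e^{\delta h}e^{(\ell_u+3)\one_{u\in J}}\Big].$$
Recall that $h\le L^2$ if $p>0$. By~(\ref{ceil}), in both cases the logarithm of
the conditional mean is at most $d_u+\Ot(q)\one_{u\in J}$, where
\begin{align*}
d_u&=p\,\theta_u+\delta z+\delta h\,\one_{u\in S}
+qL^C\big(a+(1+j)p+\one_{u\in S}\big),\\
\theta_u&=\delta+j-1-\delta h+\one_{j=0}(1-\delta)e^{\delta h},
\end{align*}
and $C$ is a suitable absolute constant. Consequently
\begin{equation}\label{super}
\ex\Big[\prod_uf_u\,e^{-d_u}\Big]\le\exp\big(\Ot(qk)\big).
\end{equation}

Let $\Lambda$ be the function of the run obtained by evaluating $\sum_ud_u$ with
$S=W$, and let $\cC$ be the event $\Lambda\le\ex\Lambda+\delta^3k$. By locality,
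$\cC$ has probability $1-o(1)$. Since $q\le\delta^4$, the lemma will follow
from~(\ref{super}) once we prove that $\ex\Lambda\le\mu_H+\Ot(\delta^3k)$. From
now on $j=|N^+(u)\cap W|$.

By~(\ref{mass}) and the absence of triangles,
$\ex[p_uh_u]\le a_u\sum_{v\in N^+(u)}a_v$. So the terms $\delta h\one_{u\in W}$
contribute at most $\mu_H$. The expected mass discarded from a vertex $v$ is
$a_v-\ex p_v\le D^{-10}$, so $\sum_u\ex z_u\le2ND^{-10}$. The terms with the
factor $qL^C$ contribute $\Ot(qk)$.

It remains to treat $p\theta_u$. Condition again on the history before the turn
of $u$, and assume $p>0$. The conditional mean of $j$ is $\delta(h-e_u)$, where
$e_u\ge0$ is the conditional expectation of the mass still to be discarded from
$N^+(u)$. Note that $\ex e_u\le D^{-9}$. Two vertices $v,v'\in N^+(u)$ are
non-adjacent, and $u$ is their only common neighbour. The only repeated factor
in their future products is thus $\chi_u$, and both join $I$ with conditional
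probability at most $m(v)m(v')/(1-p)$. Hence the conditional mean of $\binom j2$
is at most $\delta^2h^2/(2-2p)$. Now put
$$c=(1-\delta)e^{\delta h}=1+\delta(h-1)+\delta^2(h^2/2-h)+\Ot(\delta^3).$$
Since $\one_{j=0}\le1-j+\binom j2$, we have
$\theta_u\le(\delta-1-\delta h+c)+(1-c)j+c\binom j2$. The conditional mean of
the right-hand side is at most
$$\delta^2(h^2/2-h)-\delta^2h(h-1)+\delta^2h^2/2+\Ot(\delta^3)+O(e_u)
=\Ot(\delta^3)+O(e_u).$$
Therefore $\sum_u\ex[p_u\theta_u]\le\Ot(\delta^3k)$, as required. \qed

\section{A game and a comparison lemma}\label{s:game}

We now add edges to $H$ in a game between two players, Waiter and Client. There
is a fixed list of steps. Step $t$ has a prescribed \textit{tail} $u_t\in V$ and
a prescribed number $\beta_t$, and we assume that
$$\ell_v=\sum_{t:\,u_t=v}\beta_t\qquad\mbox{for all } v\in V.$$
At step $t$, Waiter offers a set $C_t$ of vertices, all of weight $\beta_t$.
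Client chooses a \textit{head} $v_t\in C_t$, and the edge $u_tv_t$ is added.
Either $|C_t|=K:=D^{10}$, and we call the step and its edge \textit{free}, or
$|C_t|=1$, and we call them \textit{forced}. A \textit{strategy} for Waiter
specifies $C_t$ as a function of $v_1,\ldots,v_{t-1}$. A \textit{play} is a
sequence of heads consistent with the strategy.

\begin{prop}\label{game}
Assume {\rm(A1)} and {\rm(A2)}, and fix a strategy for Waiter. Suppose that in
every play at most $qDN$ steps are forced, and the added edges are distinct, are
not in $H$, and form with $H$ a simple graph $G'$ of maximum degree at most $D$.
Then $\alpha(G')\ge(1-3/L)k$ for some play.
\end{prop}

The proof occupies this section and the next. Client runs Algorithm~\ref{alg}
and then tries to avoid edges inside $I$, giving up on any vertex for which this
becomes too expensive.

A vertex is \textit{closed} at time $t$ if it belongs to more than $3DK$ of the
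free offers made up to and including step $t$. Let $C^\circ_t$ be the set of
vertices of $C_t$ that are not closed at time $t$ if the step is free, and let
$C^\circ_t=\emptyset$ if it is forced. These sets depend on the play but not on
$I$. The \textit{excess} and the \textit{exposure} of $v$ at time $t$ are,
respectively,
$$\sum_{s\le t:\ u_s=v}\Big(\frac{|C^\circ_s\cap I|}{K}-\beta_s\Big)_+
\qquad\mbox{and}\qquad
\frac1K\,\big|\{s\le t:\ u_s\in I,\ v\in C^\circ_s\}\big|.$$
If $u_t\in I$ and its excess at time $t$ is at most $\eta$, let $T_t$ consist of
the vertices of $C^\circ_t\cap I$ whose exposure at time $t$ is at most $7L$.
Otherwise let $T_t=\emptyset$. Client chooses $v_t$ uniformly at random from
$C_t\setminus T_t$. This is possible, since
$|T_t|/K\le\beta_t+\eta\le2\eta$. We write $\pr^*$ for the resulting joint law
of the run and the play. Given $I$ and the play, $W$ is still a
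$\delta$-sample of $I$.

Call $v\in I$ \textit{spoiled} if, at the end of the game, it is closed, or has
excess greater than $\eta$, or has exposure greater than $7L$. By construction,
every free edge with both ends in $I$ has a spoiled end.

For comparison, let $\pr_0$ be the law under which every $v_t$ is chosen
uniformly from $C_t$, and $W$ has law $\nu$, independently of the play. Put
$$\mu=\delta^2\sum_va_v(b_v+\ell_v)\le\delta^2kL.$$
For every play, $\mu$ is the expected number of edges of $G'$ spanned by a set
with law $\nu$.

\begin{lemma}\label{compare}
Let $\cB$ be an event determined by $W$, the play, and possibly some further
independent coin tosses. Then
$$\pr^*(\cB)\le0.02+\Big(\pr_0(\cB)\,
\exp\big(\mu+O(\delta^2k/L^2)\big)\Big)^{1/2}.$$
\end{lemma}

\proof Given $I$, the density of Client's play with respect to the uniform play
is
$$\rho(I)=\prod_t\frac{\one_{v_t\notin T_t}}{1-|T_t|/K}.$$
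Let $A(u,v)=|\{t:u_t=u,\ v\in T_t\}|/K$, and extend $A$ to sets by summation.
This matrix depends on $I$ and the play. It is supported on $I\times I$, has
zero diagonal, and its entries are at most $D/K$. The sum of row $u$ is at most
$\ell_u+\eta$, and each column sum is at most $7L$. Define
$$\Gamma=A(W,W)+\sum_vA(W,v)^3.$$

Fix a set $I$ satisfying~(\ref{size}), and a play. Then $A(W,W)$ has mean at
most $\delta^2\sum_{u\in I}(\ell_u+\eta)$ and variance $o(N^2)$. Each $A(W,v)$
is a sum of independent terms of size at most $\delta$, with mean at most
$7\delta L$, so its third moment is $\Ot(\delta^3)$. By the inequalities of
Chebyshev and Markov, with probability at least $0.99$ we have
$\Gamma\le\gamma$, for a fixed number
$$\gamma=\delta^2\sum_va_v\ell_v+O(\delta^2k/L^3).$$
Let $\cD$ be the event that the run is in $\cC$, that $|I|\le2k$ and that
$\Gamma\le\gamma$. Then $\pr^*(\cD)\ge0.98$.

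Consider two runs with outputs $I,I'$ and the same sample $S$, and a uniform
play. At a given step, let $y$, $y'$ and $z$ be the sizes of $T_t$, $T'_t$ and
$T_t\cap T'_t$, divided by $K$. The product of the two factors contributed to
$\rho(I)\rho(I')$ has conditional mean
$$\frac{1-y-y'+z}{(1-y)(1-y')}\le1+\frac{z}{(1-2\eta)^2}\le e^{(1+5\eta)z}.$$
The sum of $z$ over all steps is at most $A(I\cap I',I\cap I')$, where $A$ and
$\Gamma$ refer to the first run. With $X=(I\cap I')\setminus S$, the inequality
$\xi\le1+\xi^3$ for $\xi\ge0$ gives
$$A(I\cap I',I\cap I')\le A(X,V)+A(S,S)+A(S,X)
\le\Gamma+\sum_{v\in X}(\ell_v+2).$$
Averaging over the uniform play, we conclude that
\begin{equation}\label{two}
\ex\big[\rho(I)\rho(I')\one_{\Gamma\le\gamma}\big]
\le\exp\Big((1+5\eta)\gamma+\sum_{v\in X}(\ell_v+3)\Big).
\end{equation}

For a set $S$ and a play, let
$Z=\nu(S)^{-1}\,\ex[\one_{W=S}\one_\cD\,\rho(I)]$, the expectation being over
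the run. Then $\pr^*(\cB\cap\cD)=\ex_0[\one_\cB Z]$. To estimate $\ex_0Z^2$,
introduce two independent runs and average over the play using~(\ref{two}). Then
average over the second run using Lemma~\ref{sample} with $J=I$. The factors
$\nu(S)$ cancel, and we obtain
$$\ex_0Z^2\le\exp\big((1+5\eta)\gamma+\mu_H+\Ot(\delta^3k)\big)
\sum_S\pr(W=S)=\exp\big(\mu+O(\delta^2k/L^2)\big).$$
The Cauchy--Schwarz inequality completes the proof. \qed

\section{Applications of the comparison lemma}\label{s:app}

The joint law of $I$ and the play under $\pr^*$ does not depend on $\delta$, so
we may use Lemma~\ref{compare} with two different values of $\delta$. In each
case we show that an unwanted outcome would leave a trace in the sample that is
very unlikely under $\pr_0$.

We need the following form of the bounded differences inequality
(see~\cite{Wa}). If $Y$ is a function of independent indicator variables whose
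means sum to $\sigma$, and changing one variable changes $Y$ by at most $c$,
then
\begin{equation}\label{bern}
\pr(Y\ge\ex Y+t)\le\exp\Big(-\frac{t^2}{2c^2\sigma+2ct/3}\Big).
\end{equation}

\begin{lemma}\label{spoil}
With $\pr^*$-probability at least $0.95$, at most $2q^{1/12}k$ vertices are
spoiled.
\end{lemma}

\proof We first deal with closed vertices. Fix $I$ and $v$. At a free step with
$v\in C_t\setminus T_t$, the vertex $v$ is chosen with probability at least
$1/K$, and $v$ lies in at most $7LK$ of the sets $T_t$. Let $\pi$ be the sum
over all steps of the conditional probabilities of choosing $v$, and let $n_v$
be the number of times it is chosen. If $v$ is eventually closed, then
$\pi\ge3D-7L$. On the other hand, $n_v\le D$, and
$\exp((1-1/e)\pi-n_v)$ has expectation at most $1$. So $v$ is closed with
probability at most $e^{-D/2}$. By Markov's inequality, with probability at
least $0.99$ there are at most $q^{1/12}k$ closed vertices.

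For the other spoiled vertices, take $\delta=q^{1/4}$. Given the play, we
associate with each $v$ at most $D+1$ non-negative functions on $V$, called its
\textit{forms}. They are the functions $\one_{C^\circ_t}/K$ for the steps with
$u_t=v$, and the function $u\mapsto|\{t:u_t=u,\ v\in C^\circ_t\}|/K$. Each form
has values at most $D/K$ and sum at most $3D$. At any given vertex, the values
of all the forms of all the vertices add up to at most $4D$. For a form $f$,
write $f(S)=\sum_{u\in S}f(u)$ and $\bar f=\sum_ua_uf(u)$. We have
$\bar f\le\beta_t$ for the first kind and $\bar f\le6L$ for the second. Hence a
spoiled vertex $v$ that is not closed satisfies
$$E_v:=\sum_{f\ {\rm of}\ v}\big(f(I)-\bar f\,\big)_+>\eta.$$

Split $W$ into $W_1$ and $W_2$ by fair coin tosses, and define
$$\hat E_v=\sum_{f\ {\rm of}\ v}\Big(\frac2\delta f(W_1)-\bar f\Big)_+,
\qquad B=\{v:\hat E_v>\eta/2\}.$$
Under $\pr^*$, given $I$ and the play, $2f(W_1)/\delta$ has mean $f(I)$. Under
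$\pr_0$, given the play, it has mean $\bar f$. In both cases its variance is at
most $6D^2/(\delta K)$. As $K=D^{10}$, it follows that, with the same
conditioning,
\begin{equation}\label{est}
\ex^*|\hat E_v-E_v|\le D^{-2},\qquad \ex_0\hat E_v\le D^{-2}.
\end{equation}
Let $\zeta=\delta^{2/5}$, and let $\cB$ be the event
$|B\cap W_2|\ge30\zeta\delta k$.

Consider $\pr_0$, and fix the play. If $|B|>\zeta N$, then $\sum_v\hat E_v$
exceeds its mean by at least $\zeta\eta N/4$. We apply~(\ref{bern}) to this
function of $W_1$, with $c=8D/\delta$ and $\sigma=\delta k/2$. Since $N$ is
within a factor $2$ of $kD/L$, the probability that $|B|>\zeta N$ is at most
$\exp(-\zeta^2\delta k/L^{O(1)})$. Given any $W_1$ for which $|B|\le\zeta N$,
the variable $|B\cap W_2|$ is a sum of independent indicators with mean at most
$4\zeta\delta k$. By Chernoff's bound, $\cB$ then has probability at most
$2^{-30\zeta\delta k}$. Altogether $\pr_0(\cB)\le\exp(-\delta^{1.9}k)$. As
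$\mu\le\delta^2kL$, Lemma~\ref{compare} gives $\pr^*(\cB)\le0.03$.

Now consider $\pr^*$. Fix $I$ and a play for which the set $Y$ of vertices
$v\in I$ with $E_v>\eta$ has size at least $\delta^{1/3}k=q^{1/12}k$.
By~(\ref{est}), $\ex^*|Y\setminus B|\le|Y|/D$, so
$|Y\setminus B|\le\delta|Y|/8$ with probability at least $0.9$. Also,
$|Y\cap W_2|\ge\delta|Y|/4$ with probability $1-o(1)$. These two inequalities
imply $\cB$, because $\delta^{1/3}/8\ge30\zeta$. Hence
$\pr^*(|Y|\ge q^{1/12}k)\le0.03/0.8<0.04$, and the lemma follows. \qed

Client has no control over the forced edges, and there may be many more of them
than vertices in $I$. The next lemma shows that few of them land in $I$. Here
the precise constant in front of $\mu$ in Lemma~\ref{compare} is essential.

\begin{lemma}\label{forced}
With $\pr^*$-probability at most $0.04$, there are at most $2q^{1/12}k$ spoiled
vertices and $I$ spans at least $k/L$ disjoint forced edges.
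\end{lemma}

\proof Take $\delta=q^{1/24}$, and put $y=\lceil\delta^2k/(3L)\rceil$ and
$z=4\delta^3k$. Given the play, call a set \textit{unusual} if it spans $y$
disjoint forced edges, but spans no free edge and no edge of $H$. Let $\cB$ be
the event that $W$ can be made unusual by deleting at most $z$ vertices.

Suppose that $I$ and the play are as in the statement. With probability
$1-o(1)$, the sample spans at least $\delta^2k/(2L)$ disjoint forced edges and
contains at most $z$ spoiled vertices. Deleting the latter leaves an unusual
set. It therefore suffices to prove that $\pr^*(\cB)\le0.03$.

Fix a play and let $W$ have law $\nu$. The expected number of forced edges
spanned by $W$ is
$$\mu_F\le\delta^2\cdot qDN\cdot(2L/D)^2=\Ot(q\delta^2k).$$
So the probability that $W$ spans $y$ disjoint forced edges is at most
$(e\mu_F/y)^y\le q^{y/2}\le\exp(-\eps\delta^2k/6)$. The expected number of
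ordered pairs of adjacent edges of $G'$ spanned by $W$ is at most
$\delta k(2\delta L)^2$. By Janson's inequality, the probability that $W$ spans
no edge other than forced ones is at most
$\exp(-\mu+\mu_F+\Ot(\delta^3k))$. The first of these events is increasing and
the second is decreasing. By Harris's inequality, $W$ is unusual with
probability at most $\exp(-\mu-\eps\delta^2k/6+\Ot(\delta^3k))$.

Adding a vertex $v$ to a set multiplies its $\nu$-probability by at most
$2\delta a_v$. Allowing for the deleted vertices thus costs a factor of at most
$\sum_{i\le z}(2\delta k)^i/i!=\exp(\Ot(\delta^3k))$. Hence
$\pr_0(\cB)\le\exp(-\mu-\eps\delta^2k/7)$, and Lemma~\ref{compare} gives the
result. \qed

\noindent{\bf Proof of Proposition~\ref{game}}\ \
By~(\ref{size}) and Lemmas~\ref{spoil} and~\ref{forced}, there is an outcome in
which $|I|\ge(1-1/(2L))k$, at most $2q^{1/12}k$ vertices are spoiled, and a
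maximal matching of forced edges inside $I$ has fewer than $k/L$ edges. Delete
from $I$ the spoiled vertices and the vertices of this matching. What remains is
independent in $G'$ and has size at least $(1-3/L)k$. \qed

\section{Balancing and entropy lemmas}\label{s:ent}

To use Proposition~\ref{game}, we must choose an order, weights and tails that
satisfy (A2). An edge of $H$ is charged to its later end, whereas an edge
revealed in the game can be charged to either end. We use this freedom to
relieve the late vertices. This is where the function $1+x$ comes from.

\begin{lemma}\label{balance}
Let $0<\eps<1/10$ and let $D$ be large. Let $G'$ be a graph of maximum degree at
most $D$ whose edges are partitioned into two graphs $H$ and $R$. Put
$x_v=\deg_R(v)/D$ and $w_v=1+x_v$. Then the vertices can be ordered in at most
$D^3$ layers, with the vertices of each layer at pairwise distance at least
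three in $H$, and $R$ can be oriented, so that for every $v$
$$\sum_{u\in N^-(v)}w_u+\sum_{u:\ v\to u}w_u\le(1+2\eps)D.$$
\end{lemma}

\proof Choose independent times $t_v$, uniformly in $[0,w_v]$. For each edge $e$
of $R$ and each end $v$ of $e$, independently, let $y_{v,e}=w_v-t_v$ with
probability $1-x_v$, and otherwise let $y_{v,e}$ be a fresh uniform element of
$[0,w_v]$. Direct $e$ away from the end with the larger value. Colour the
vertices with $D^2+1$ colours so that vertices within distance two in $H$
receive different colours. The layers are the classes of the pair
$(\lfloor t_v/\eps\rfloor,\mbox{ colour of }v)$, in lexicographic order.

Condition on $t_v$. A neighbour $u$ in $H$ contributes at most
$w_u\one_{t_u<t_v+\eps}$ to the sum, and this has mean at most $t_v+\eps$. For
an edge $e=uv$ of $R$, the variable $y_{u,e}$ is uniform in $[0,w_u]$, so the
mean contribution of $e$ is at most the mean of $y_{v,e}$, which is
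$(1-x_v)(w_v-t_v)+x_vw_v/2$. There are at most $(1-x_v)D$ edges of the first
kind and $x_vD$ of the second. Using $x_v\le1$ and $w_v\le2$, the total mean is
at most
$$D\big[(1-x_v)t_v+\eps+(1-x_v)(w_v-t_v)+x_v^2\big]=(1+\eps)D.$$
These contributions are independent and lie in $[0,2]$. By Hoeffding's
inequality, their sum exceeds $(1+2\eps)D$ with probability at most
$e^{-\eps^2D/2}$. This event shares variables with at most $D^2$ of the
corresponding events at other vertices, so the local lemma applies. \qed

We turn to the family of graphs. From now on $\eps$ is small, $r$ is large in
terms of $\eps$, and the notation $O(n)$, $o(n)$ and $o(1)$ refers to
$n\to\infty$ with $\eps$ and $r$ fixed. Write $\Ent$ for Shannon entropy and
$\MI$ for mutual information, and put
$$M=rn/2,\qquad\lambda=r^{-\eps}.$$

Suppose that we are given a family of at least $n^{xM}$ graphs in $\cG(n,r)$. A
\textit{half-edge} is a pair $(u,j)$, which stands for the edge joining $u$ to
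its $j$th smallest neighbour. It is \textit{upward} if that neighbour is larger
than $u$. Pass to a subfamily in which all graphs have the same $M$ upward
half-edges, losing a factor of at most $(r+1)^n$, and let $G$ be a uniformly
random member. For an upward half-edge $i$, let $X_i$ be the other half of its
edge. The vector $X=(X_i)$ determines $G$, so
$$\Ent(X)\ge xM\log n-O(n).$$

Mark each vertex and each upward half-edge independently with probability $s$,
independently of $G$. Let $P$ be the set of upward half-edges that are marked or
lie at a marked vertex, and let $\cP=(P,X_P)$. Define
$$g(s)=\frac1{M\log n}\sum_i\Ent(X_i\mid\cP\,;\ i\notin P),$$
where the $i$th term is computed after conditioning on the event $i\notin P$.
The function $g$ is non-increasing, and $0\le g\le1+o(1)$. So we can fix a
multiple $s$ of $\lambda$ in $[0,\eps]$ for which
\begin{equation}\label{flat}
g(s)-g(s+\lambda)\le2\lambda/\eps.
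\end{equation}
Since $\Ent(X)\le2sM\log(rn)+\sum_i\Ent(X_i\mid\cP)$, we also have
\begin{equation}\label{rate}
(1-s)^2g(s)\ge x-2\eps-o(1).
\end{equation}

Let $U$ contain each vertex independently with probability $\lambda$,
independently of $G$ and $P$. Let $F$ be the set of upward half-edges of the
edges of $G[U]$. In view of~(\ref{flat}), the next lemma says that these edges
carry almost as much entropy together as they do separately.

\begin{lemma}\label{joint}
Let $\Xi$ be any random variable that takes $e^{O(n)}$ values and determines $U$
and $F$. Then
$$\Ent(X_F\mid\cP,\Xi)\ge\lambda^2(1-s)^2g(s+\lambda)M\log n-O(n).$$
\end{lemma}

\proof Let $F_u$ be the set of half-edges of $F$ at $u$. Let $Y_u$ list the
values $X_i$ for all upward half-edges $i$ at $u$ if $u\in U$, and be empty
otherwise. Put $\cH_u=(\cP,\ U\cap\{1,\ldots,u\},\ Y_1,\ldots,Y_{u-1})$. By the
chain rule,
$$\Ent(X_F\mid\cP,\Xi)\ge\sum_u\Ent(X_{F_u}\mid\cH_u,\Xi).$$
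As $X_{F_u}$ is determined by $Y_u$ and $F_u$, and $F_u$ takes at most $2^r$
values,
$$\Ent(X_{F_u}\mid\cH_u,\Xi)\ge\Ent(X_{F_u}\mid\cH_u,F_u)
-\MI(Y_u;\Xi\mid\cH_u)-r\log2.$$
The mutual information terms add up to at most $\Ent(\Xi)=O(n)$, because
$\cH_{u+1}$ determines $(\cH_u,Y_u)$.

The upward half-edges at $u$ lead to distinct vertices larger than $u$. So,
given $u\in U$, the set $F_u$ contains each of them independently with
probability $\lambda$, and is independent of $G$, $P$ and
$U\cap\{1,\ldots,u\}$. We bound $\Ent(X_{F_u}\mid\cH_u,F_u)$ from below by
summing, over $i\in F_u\setminus P$, the entropy of $X_i$ given $\cH_u$, $F_u$
and the other values in $X_{F_u}$. A given upward half-edge $i$ at $u$ lies in
$F_u\setminus P$ with probability $\lambda^2(1-s)^2$. Conditional on this, the
set of coordinates of $X$ that are revealed is independent of $G$. It is
stochastically dominated by the set $P$ formed with parameter $s+\lambda$ and
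conditioned not to contain $i$. Summing over $i$ and $u$ proves the lemma. \qed

\section{Proof of Theorem~\ref{main}}\label{s:final}

We keep the notation of the previous section, and show that some graph in the
family has an independent set of size at least $(1+x-O(\eps))\kappa$, where
$\kappa=n(\log r)/r$. Constants implicit in $O(\eps)$ are absolute, and all
estimates are uniform in $x$, so this will prove the theorem.

\medskip\noindent{\bf The two kinds of edges.}
For half-edges $i$ and $i'$, let $\pi(i,i')$ be the conditional probability,
given $\cP$, that they are the two halves of one edge. Then $\pi$ is symmetric
and $\sum_{i'}\pi(i,i')=1$ for every $i$. The \textit{surprise} of an edge $e$
of $G$ with halves $i,i'$ is $\iota(e)=-\log\pi(i,i')$. Since $U$ is independent
of $G$ and $P$,
\begin{equation}\label{surp}
\ex\sum_{e\in G[U]}\iota(e)=\lambda^2(1-s)^2g(s)M\log n.
\end{equation}

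Let $D=\lceil(1+\eps)\lambda r\rceil$, and define $L$, $q$ and $K$ as before.
Let $V$ be the set of vertices of $U$ with at most $D$ neighbours in $U$, except
that $V=\emptyset$ if $|U|>2\lambda n$. By Chernoff's bound,
$\ex|V|\ge(1-\eps)\lambda n$, and the expected number of edges of $G[U]$ that
are not in $G[V]$ is at most $\eps\lambda^2M$. Let $R$ consist of the edges of
$G[V]$ with $\iota(e)\ge\eps\log n$, and let $H$ consist of the other edges of
$G[V]$.

There are at most $rn$ choices for the partner of a half-edge, so the expected
amount by which the surprise of its edge exceeds $\log(rn)$ is at most $1$.
Hence~(\ref{rate}) and~(\ref{surp}) imply that
$$\ex|R|\ge(x-5\eps)\lambda^2M.$$

Choose an order and an orientation by Lemma~\ref{balance}, according to some
fixed rule, and put $a_v=(1-3\eps)w_vL/D$. Let $\ell_v$ be the total weight of
the out-neighbours of $v$ in $R$. Then the structural conditions in (A1) and
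(A2) hold, and
$$k=\sum_{v\in V}a_v=(1-3\eps)\frac LD\Big(|V|+\frac{2|R|}D\Big).$$
As $(1-\eps)\log r\le L\le\log r$, we obtain
\begin{equation}\label{k}
\ex k\ge(1+x-O(\eps))\kappa,\qquad\mbox{and always}\quad k\le4\kappa.
\end{equation}

Let $\Xi$ record $U$, $V$, $F$, and the layer and weight of each vertex of $V$.
Let it also record, for each half-edge, whether its edge is in $R$, and if so
whether it is the tail half and what the weight of the other end is. Within each
layer we order the vertices by their labels. The variable $\Xi$ takes $e^{O(n)}$
values. Let $\Theta$ consist of $\cP$, $\Xi$ and the values $X_i$ for the edges
of $G[U]$ that are not in $R$. Then $\Theta$ determines $H$, the order, the
weights, the numbers $\ell_v$ and $k$.

\medskip\noindent{\bf Revealing $R$.}
Given $\Theta$, list the tail halves $i_1,i_2,\ldots$ of the edges of $R$ in a
fixed order, and reveal their partners $Z_1,Z_2,\ldots$ one at a time. Let $e_t$
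be the edge revealed at step $t$. Let $p_t$ be the conditional probability of
the observed value of $Z_t$, given $\Theta$ and $Z_1,\ldots,Z_{t-1}$. Call the
step \textit{predictable} if $p_t>n^{-\eps/2}$.

Entropy is at most cross-entropy, and we may use $\pi$ as a code for the edges
outside $R$. Therefore
$$\ex\sum_t(-\log p_t)=\Ent(X_F\mid\Theta)
\ge\Ent(X_F\mid\cP,\Xi)-\ex\sum_{e\in G[U]\setminus R}\iota(e).$$
Together with Lemma~\ref{joint}, (\ref{flat}) and~(\ref{surp}), this gives
$$\ex\sum_t\big(\iota(e_t)+\log p_t\big)
\le\frac{2\lambda^3}{\eps}M\log n+O(n).$$
The negative part of the $t$th summand is at most $\pi(i_t,Z_t)/p_t$, whose
conditional mean is at most $1$. At a predictable step the summand is at least
$(\eps/2)\log n$. So the expected number of predictable steps is at most
$h=5\lambda^3M/\eps^2$.

Let $h(\Theta)$ be the conditional expectation of this number. By~(\ref{k}), we
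can fix a value of $\Theta$ with
$$k/\kappa-\eps\,h(\Theta)/h\ge1+x-O(\eps)\ge1/2.$$
For this value, $k\ge(1+x-O(\eps))\kappa$ and $h(\Theta)\le4h/\eps$. Moreover
$N=|V|\ge kD/(2L)\ge\lambda n/4$, so $N$ is large. Call a complete sequence
$(Z_t)$ \textit{good} if it has at most $8h/\eps$ predictable steps. Given
$\Theta$, the sequence is good with probability at least $1/2$.

\medskip\noindent{\bf A strategy for Waiter.}
Let $u_t$ be the vertex of $i_t$, and let $\beta_t$ be the weight recorded by
$\Xi$ for the other end. For an initial segment of $(Z_t)$, let $\phi$ be the
conditional probability that the whole sequence is good. Suppose that we have
reached a segment with $\phi>0$. Call a possible next value \textit{safe} if the
extended segment has conditional probability $\phi'\ge\phi/2$ of being good.

If there are at least $Kr$ safe values, then $K$ of them lie at distinct
vertices, and Waiter offers these vertices as a free step. Otherwise, since the
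safe values contribute at least $\phi/2$ to the identity $\phi=\sum p\phi'$, one
of them has $p\phi'\ge\phi/(2Kr)$, where $p$ is its conditional probability.
Waiter then makes a forced step with this value. In either case, Client's choice
determines $Z_t$.

Every step multiplies $\phi$ by at least $1/2$, and a forced step that is not
predictable multiplies it by at least $n^{\eps/2}/(2Kr)$. There are at most $M$
steps, and $\phi$ starts at no less than $1/2$ and never exceeds $1$. So every
play has $O(n/\log n)$ forced steps that are not predictable. Every play also
ends with $\phi>0$, and is therefore good. Hence the number of forced steps in
any play is at most
$$\frac{8h}{\eps}+o(n)=\frac{20\lambda^3rn}{\eps^3}+o(n)\le qDN.$$
The last inequality holds because $qDN\ge D^{-\eps}\lambda^2rn/4$, while
$\lambda D^\eps\le2r^{-\eps^2}$ and $r$ is large.

Each play has positive probability given $\Theta$. Its final graph $G'$ is
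therefore the subgraph induced on $V$ by some member $G$ of the family, and it
is simple with maximum degree at most $D$. Proposition~\ref{game} now provides a
play, and hence a member $G$, for which
$$\tau(G)\ge\alpha(G)\ge(1-3/L)k\ge(1+x-O(\eps))\,\frac{\log r}{r}\,n.$$
This completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{AC} D.~Achlioptas and A.~Coja-Oghlan, Algorithmic barriers from phase
transitions, {\it Proc.\ 49th FOCS} (2008), 793--802.
\bibitem{AS} N.~Alon and J.~Spencer, {\it The Probabilistic Method}, 4th ed.,
Wiley, 2016.
\bibitem{BWZ} S.~Bau, N.~Wormald and S.~Zhou, Decycling numbers of random
regular graphs, {\it Random Structures Algorithms} 21 (2002), 397--413.
\bibitem{Be} J.~Beck, {\it Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge
University Press, 2008.
\bibitem{B1} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for
the number of labelled regular graphs, {\it European J.\ Combin.} 1 (1980),
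311--316.
\bibitem{B2} B.~Bollob\'as, The independence ratio of regular graphs, {\it
Proc.\ Amer.\ Math.\ Soc.} 83 (1981), 433--436.
\bibitem{BFSSZ} D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov and S.~Zhang,
Coloring small locally sparse degenerate graphs and related problems,
arXiv:2601.15245.
\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins and L.~Zdeborov\'a,
Information-theoretic thresholds from the cavity method, {\it Adv.\ Math.} 333
(2018), 694--795.
\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, On the average
size of independent sets in triangle-free graphs, {\it Proc.\ Amer.\ Math.\
Soc.} 146 (2018), 111--124.
\bibitem{FL} A.~Frieze and T.~{\L}uczak, On the independence and chromatic
numbers of random regular graphs, {\it J.\ Combin.\ Theory Ser.\ B} 54 (1992),
123--132.
\bibitem{GS} D.~Gamarnik and M.~Sudan, Limits of local algorithms over sparse
random graphs, {\it Ann.\ Probab.} 45 (2017), 2353--2376.
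\bibitem{HPT} P.~Haxell, O.~Pikhurko and A.~Thomason, Maximum acyclic and
fragmented sets in regular graphs, {\it J.\ Graph Theory} 57 (2008), 149--156.
\bibitem{HW} C.~Hoppen and N.~Wormald, Induced forests in regular graphs with
large girth, arXiv:0709.3126.
\bibitem{HW2} C.~Hoppen and N.~Wormald, Local algorithms, regular graphs of
large girth, and random regular graphs, arXiv:1308.0266.
\bibitem{LW} J.~Lauer and N.~Wormald, Large independent sets in regular graphs
of large girth, {\it J.\ Combin.\ Theory Ser.\ B} 97 (2007), 999--1009.
\bibitem{LS} N.~Linial and M.~Simkin, A randomized construction of high girth
regular graphs, arXiv:1911.09640.
\bibitem{Ma} A.~Martinsson, Triangle-free $d$-degenerate graphs have small
fractional chromatic number, arXiv:2501.18238.
\bibitem{Mon} A.~Montanari, Estimating random variables from random sparse
observations, {\it European Trans.\ Telecommun.} 19 (2008), 385--403.
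\bibitem{Mo} R.~Morris, Some recent results in Ramsey theory, arXiv:2601.05221.
\bibitem{Ra} M.~Rahman, Factor of IID percolation on trees, arXiv:1410.3745.
\bibitem{RV} M.~Rahman and B.~Vir\'ag, Local algorithms for independent sets are
half-optimal, {\it Ann.\ Probab.} 45 (2017), 1543--1577.
\bibitem{Sh} J.~B.~Shearer, A note on the independence number of triangle-free
graphs, {\it Discrete Math.} 46 (1983), 83--87.
\bibitem{Wa} L.~Warnke, On the method of typical bounded differences, {\it
Combin.\ Probab.\ Comput.} 25 (2016), 269--299.
\bibitem{W} N.~Wormald, The asymptotic distribution of short cycles in random
regular graphs, {\it J.\ Combin.\ Theory Ser.\ B} 31 (1981), 168--182.
\end{thebibliography}

\end{document}
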